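\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\pmR}{\partial\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oB}{\overline{B}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the dimension formula for the boundary of the range
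of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hong, Mytnik and Perkins: almost surely,
the topological boundary of the range of super-Brownian motion has Hausdorff
dimension $4-2\sqrt2$ (if $d=2$) or $(9-\sqrt{17})/2$ (if $d=3$) in every open
set that meets it and avoids the initial support. Both the upper and the lower
bound are derived from basic properties of the Brownian snake. The estimates
come from the maximum principle with explicit barriers, and probability one is
reached by inserting a single excursion into a Poisson process.
\end{abstract}

\section{Introduction}

Let $(X_t,t\ge0)$ be super-Brownian motion in $\R^d$, $d\le3$, and let
$\P_{X_0}$ be its law when it starts from a finite non-zero measure $X_0$. The
branching rate is one, which means that for bounded Borel $\phi\ge0$,
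\begin{equation}\label{LF}
\E_{X_0}\bigl(e^{-X_t(\phi)}\bigr)=e^{-X_0(v_t)},\qquad
\partial_tv=\tfrac12\Delta v-\tfrac12v^2,\quad v_0=\phi .
\end{equation}
The canonical measure, which describes the descendants of one ancestor at $z$,
is denoted by $\N_z$, and $\N_\mu=\int\N_z\,\mu(dz)$. The occupation measure and
the range of $X$ are
\[
I=\int_0^\infty X_t\,dt,\qquad \mR=\Supp(I).
\]
Because $d\le 3$, the measure $I$ has a density $L^x$, the local time. Our
subject is the Hausdorff dimension of the topological boundary $\pmR$. Let $p$
be the positive root of
\begin{equation}\label{pdef}
p(p+2-d)=4(4-d),
\end{equation}
and put
\[
\kappa=p-2>0,\qquad d_f=d-\kappa=
\begin{cases}0&\text{if }d=1,\\ 4-2\sqrt2&\text{if }d=2,\\
(9-\sqrt{17})/2&\text{if }d=3.\end{cases}
\]

The exponent $p$ entered the subject through the avoidance probabilities of
Abraham and Werner \cite{AW97}; see also \cite{Leg26} for an avoidance problem
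for branching random walk. Mytnik and Perkins \cite{MP19} proved that
$\partial\{x:L^x>0\}$, a set containing $\pmR$, has dimension $d_f$ under
$\P_{\delta_0}$, and conjectured the same for $\pmR$. Hong, Mytnik and Perkins
\cite{HMP20} settled the conjecture in the following local form. Throughout,
\[
\bQ\text{ stands for either }\P_{X_0}\text{ or }\N_{X_0},\qquad S=\Supp(X_0).
\]

\begin{theorem}[\cite{HMP20}]\label{main}
$\bQ$-a.e., every open set $U\subset S^c$ that meets $\pmR$ satisfies
\[
\dim(U\cap\pmR)=d_f .
\]
\end{theorem}

When the process starts from a point, no restriction on $U$ is needed.

\begin{corollary}[\cite{HMP20}]\label{point}
$\P_{\delta_0}$-a.s.\ and $\N_0$-a.e., $\dim(U\cap\pmR)=d_f$ for every open set
$U$ that meets $\pmR$. In particular $\dim(\pmR)=d_f$.
\end{corollary}

\begin{proof}
A point has dimension zero, so Theorem~\ref{main} gives $\dim(\pmR)\le d_f$,
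and this suffices if $d=1$. For $d\ge2$ we may apply the theorem to
$U\setminus\{0\}$ once we know that $0$ is not an isolated point of $\pmR$. A
punctured ball about $0$ is connected, so if it misses $\pmR$ it lies in $\mR$
or in $\mR^c$. In the first case $0$ is an interior point of $\mR$. In the
second $0\notin\mR$, because $I(\{0\})=0$. In both cases $0\notin\pmR$. Finally,
$\pmR\neq\emptyset$ since $\mR$ is non-empty and bounded.
\end{proof}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. Let
us recall how the existing proofs go. In \cite{HMP20} the upper bound is taken
from \cite{MP19}, where it rests on left-tail estimates for exit measures and a
modulus of continuity for $L$. For the lower bound, one- and two-point estimates
on small exit measures are obtained from the Feynman--Kac formula, Yor's change
of measure for Bessel processes and a Tauberian argument. They yield a capacity
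criterion for hitting $\pmR$, which is tested on the range of an independent
L\'evy process. This gives the bound with positive probability. To reach
probability one, the rescaled exit mass on shrinking spheres is shown to be a
continuous state branching process, so that its extinction time is predictable,
and the whole snake is shown to be measurable just before that time. Hong
\cite{Hon20} later replaced the L\'evy process by the energy method, applied to
a boundary local time measure. The construction of that measure needs exact
second moment asymptotics, and the shrinking spheres are used again to show that
it does not vanish.

We use none of these results. Write $B_r(x)$ for the open ball, $\oB_r(x)$ for
its closure, and omit $x$ when it is the origin. Theorem~\ref{main} will follow
from the first and third of the next three propositions; the second is used to
prove the third.

\begin{proposition}\label{upper}
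$\dim(\pmR\setminus S)\le d_f$, $\bQ$-a.e.
\end{proposition}

\begin{proposition}\label{positive}
Let $d\in\{2,3\}$ and $0<\alpha<d_f$, and let $K$ be a closed ball of positive
radius with $0\notin K$. Then $\N_0(\dim(K\cap\pmR)>\alpha)>0$.
\end{proposition}

\begin{proposition}\label{sure}
Let $d\in\{2,3\}$ and $\oB_r(x)\cap S=\emptyset$. Then $\bQ$-a.e.,
\[
0<\dist(x,\mR)<r\quad\text{implies}\quad\dim(B_r(x)\cap\pmR)\ge d_f .
\]
\end{proposition}

Three ideas account for the simplification. First, if $V=2(4-d)|z|^{-2}$ and
$f=V+\text{const}\cdot|z|^{-p}$ is positive, then $f$ is a supersolution and
$V^2/f$ is a subsolution of $\Delta u=u^2$. This gives sharp one-point bounds at
once, and Proposition~\ref{upper} follows because one excursion can cover a
ball. Second, we approximate $\pmR$ by the set $\{x:0<\dist(x,\mR)\le\veps\}$.
Its two-point function is an alternating sum of four solutions of
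$\Delta u=u^2$, and is bounded by a sum of two power functions. Third, suppose
that $\pmR$ has too small a dimension in $B_r(x)$. At a bounded cost in
probability we can add one tiny excursion that protrudes from $\mR$ towards $x$
and has a boundary of larger dimension. In the new configuration all of the large
dimension sits in one tiny ball. The probability of such configurations tends to
zero with the radius, and Proposition~\ref{sure} follows.

Several ingredients have earlier sources. The role of $|z|^{-p}$ as a solution
of the equation linearized at $V$, and the use of exit measures for the upper
bound, come from \cite{MP19}. Our inequality \eqref{hineq} is a
finite-difference counterpart of the equations for mixed derivatives behind the
two-point bounds of \cite{MP19,HMP20}. The energy method was applied to $\pmR$
in \cite{Hon20}. The idea of approaching the point of $\mR$ closest to $x$
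through exit measures on spheres is from \cite{HMP20}. Identity \eqref{picone}
is a form of Picone's identity, and the insertion step is in the spirit of the
finite energy arguments of percolation theory, as in \cite{BK89}. We do not
recover the finer by-products of \cite{HMP20,Hon20}, such as the capacity
criterion at the critical exponent or the boundary local time.

Section~\ref{sec:snake} lists the standard facts that we use, and
Section~\ref{sec:thm} deduces Theorem~\ref{main} from the propositions. These
are proved in Sections~\ref{sec:upper}, \ref{sec:positive} and~\ref{sec:sure},
respectively. Measurability is dealt with in the Appendix.

\paragraph{Conventions.}
The letters $c,C$ denote positive finite constants that may vary between
occurrences; numbered constants stay fixed. We write $\mu(1)$ for the total mass
of a measure $\mu$, and $\bQ(Z;A)$ for the integral of $Z$ over the event $A$.

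\section{Excursions and the Special Markov Property}\label{sec:snake}

We realize $\N_z$ as the excursion measure of the Brownian snake
\cite[Ch.~IV]{Leg99}. To match \eqref{LF} we take four times the measure used
there, which turns the equation $\Delta u=4u^2$ of \cite{Leg99} into
$\Delta u=u^2$. An excursion $W$ has a duration $\sigma$ and a continuous tip
process $\hat W$. Its occupation measure $I(W)$ is a constant multiple of the
image under $\hat W$ of Lebesgue measure on $[0,\sigma]$. Hence
$\mR(W)=\hat W([0,\sigma])$ is compact and contains the starting point. Under
$\P_{X_0}$ we may take $I=\sum_jI(W_j)$, where $\{W_j\}$ is a Poisson process
with intensity $\N_{X_0}$, and then
\begin{equation}\label{cluster}
\mR=\overline{\textstyle\bigcup_j\mR(W_j)} .
\end{equation}
We need the following four facts.

\medskip\noindent
{\bf (S1) Symmetry and scaling} \cite[Ch.~IV and Proposition~V.9]{Leg99}.
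Isometries of $\R^d$ carry the measures $\N_z$ to one another, and
$\N_{tz}(t^{-1}\mR\in\cdot\,)=t^{-2}\,\N_z(\mR\in\cdot\,)$ for $t>0$. There is a
finite constant $c_0$ such that $\N_z(\mR\not\subset B_t(z))\le c_0t^{-2}$.

\medskip\noindent
{\bf (S2) Hitting measures} \cite[Section~VI.1]{Leg99}. For compact $K$, the
function
\[
u_K(z)=\N_z(\mR\cap K\neq\emptyset)
\]
is the maximal non-negative $C^2$ solution of $\Delta u=u^2$ on $K^c$.

\medskip
By (S1), $u_K(z)\le c_0\dist(z,K)^{-2}$, and $u_{\{0\}}$ is a multiple of
$|z|^{-2}$. Only one positive multiple solves the equation, so maximality gives
\[
u_{\{0\}}(z)=V(z):=\lambda|z|^{-2},\qquad\text{where }\lambda=2(4-d).
\]

\medskip\noindent
{\bf (S3) Exit measures.} Let $\oB_s\cap S=\emptyset$, and truncate the paths of
the snake when they first hit $\partial B_s$. Let $\cE_s$ be the $\sigma$-field
of the truncated snake, $Y_s$ the exit measure from $\{|x|>s\}$, and $\Pi_s$ the
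point process of the snake excursions that were cut off. Then $Y_s$ is an
$\cE_s$-measurable finite measure on $\partial B_s$, and
\begin{equation}\label{smp}
\text{given $\cE_s$, the process $\Pi_s$ is Poisson with intensity $\N_{Y_s}$.}
\end{equation}
This is the special Markov property
\cite[Proposition~2.3 and Corollary~2.8]{Leg95}. Moreover, for $b>0$ the
function $v(z)=\N_z(1-e^{-bY_s(1)})$ solves $\Delta v=v^2$ on $\{|z|>s\}$ and
has boundary value $b$ \cite[Theorem~V.6]{Leg99}.

\medskip\noindent
{\bf (S4) Local time} \cite[Theorems~2 and~3]{Sug89}. $\P_{\delta_0}$-a.s., $I$
has a density that is continuous on $\R^d\setminus\{0\}$.

\medskip
Property \eqref{smp} is stated in \cite{Leg95} under $\N_z$, and so holds under
$\N_{X_0}$. It also holds under $\P_{X_0}$: let $\cE_s$ be generated by all the
truncated $W_j$, add up their exit measures and point processes, and use the
marking and superposition theorems for Poisson processes. In either case
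$I=I^s+\sum_{w\in\Pi_s}I(w)$, where the occupation measure $I^s$ of the
truncated snakes is $\cE_s$-measurable and carried by $\{|x|\ge s\}$. Thus
\begin{equation}\label{split}
\mR=\overline{\Supp(I^s)\cup\textstyle\bigcup_{w\in\Pi_s}\mR(w)} .
\end{equation}
If $Y_s\ne0$ then $\Pi_s$ has atoms, and so $\mR$ meets $\partial B_s$. In
particular the function $v$ in (S3) is at most $u_{\oB_s}$ and vanishes at
infinity.

For $w\in\Pi_s$ let $\mR^{-w}$ be the right side of \eqref{split} with $w$ left
out, so that $\mR=\mR^{-w}\cup\mR(w)$. The Mecke formula
\cite[Ch.~4]{LP17}, applied conditionally on $\cE_s$, states that for measurable
$\Phi\ge0$,
\begin{equation}\label{mecke}
\bQ\Bigl(\sum_{w\in\Pi_s}\Phi(\mR^{-w},w)\Bigr)
=\bQ\Bigl(\int\Phi(\mR,w)\,\N_{Y_s}(dw)\Bigr).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:thm}

Assume Propositions~\ref{upper} and~\ref{sure}. The first gives the upper bound,
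and hence the theorem if $d=1$. For $d\in\{2,3\}$, discard a null set so that
the conclusion of Proposition~\ref{sure} holds for all rational $x$ and $r$ with
$\oB_r(x)\cap S=\emptyset$. Let $U\subset S^c$ be open and let
$x_0\in U\cap\pmR$. Choose a rational $r>0$ with $\oB_{2r}(x_0)\subset U$, and a
rational point $x$ in the non-empty open set $B_r(x_0)\setminus\mR$. Then
$0<\dist(x,\mR)<r$ and $\oB_r(x)\subset U$, so $\dim(U\cap\pmR)\ge d_f$. \qed

\section{One-Point Bounds and the Upper Bound on the Dimension}\label{sec:upper}

\subsection{Explicit barriers}

We use the maximum principle in the following form. Let $D\subset\R^d$ be open,
and let $\phi$ be continuous on $\overline D$ and $C^2$ on $D$. Suppose that
$\phi\le0$ on $\partial D$, that $\phi\to0$ at infinity, and that $\Delta\phi>0$
wherever $\phi>0$. Then $\phi\le0$, since a positive maximum would be attained
in $D$. Note also that
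\begin{equation}\label{power}
\Delta|z|^{-q}=q(q+2-d)|z|^{-q-2},\qquad\text{and so}\qquad
\Delta|z|^{-p}=2V(z)\,|z|^{-p}
\end{equation}
by \eqref{pdef}.

\begin{lemma}\label{barrier}
Let $a,b>0$ and $V_a=\lambda a^{-2}$. Suppose that $v\ge0$ is continuous on
$\{|z|\ge a\}$, solves $\Delta v=v^2$ on $\{|z|>a\}$, equals $b$ on
$\partial B_a$ and vanishes at infinity. Then for $|z|\ge a$,
\[
\frac{V_a}{b}\,(b-V_a)\Bigl(\frac a{|z|}\Bigr)^p\ \le\ v(z)-V(z)\ \le\
(b-V_a)\Bigl(\frac a{|z|}\Bigr)^p .
\]
\end{lemma}

\begin{proof}
For $t>-1$ let $f(z)=V(z)+tV_a(a/|z|)^p$. Since $p>2$, this function is positive
on $\{|z|\ge a\}$. By \eqref{power},
\[
\Delta f=V^2+2V(f-V)=2Vf-V^2\le f^2 .
\]
The function $\psi=V^2/f$ satisfies
\begin{equation}\label{picone}
\Delta\psi=\frac{2V}f\Delta V-\frac{V^2}{f^2}\Delta f
+\frac2f\Bigl|\nabla V-\frac Vf\nabla f\Bigr|^2 ,
\end{equation}
and therefore
\[
\Delta\psi\ge\frac{2V^3}f-\frac{V^2}{f^2}(2Vf-V^2)=\psi^2 .
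\]
Both $f$ and $\psi$ vanish at infinity. If $t=b/V_a-1$, then $f=b$ on
$\partial B_a$, and the maximum principle applied to $v-f$ gives $v\le f$. This
is the upper bound. If $t=V_a/b-1$, then $\psi=b$ on $\partial B_a$, and in the
same way $v\ge\psi$. As $\psi\ge2V-f$, the lower bound follows.
\end{proof}

For $\veps>0$ and $x\in\R^d$ define the event
\[
A_x=A_x^\veps=\{0<\dist(x,\mR)\le\veps\}.
\]

\begin{corollary}\label{onepoint}
There are constants $c,C$, depending only on $d$, such that
\[
c\,\veps^\kappa|z-x|^{-p}\le\N_z(A_x^\veps)\le C\veps^\kappa|z-x|^{-p}
\qquad\text{whenever }|z-x|\ge2\veps .
\]
\end{corollary}

\begin{proof}
By (S1) we may take $x=0$ and $\veps=1$, and then
$\N_z(A_x^\veps)=u_{\oB_1}(z)-V(z)$. On $\partial B_2$ the function $u_{\oB_1}$
is a constant $b$, and $b\ge u_{\{z/2\}}(z)=\lambda>V_2$ for $|z|=2$. Apply
Lemma~\ref{barrier} with $a=2$.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

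We first check that one excursion can cover a ball. By (S4), under
$\P_{\delta_0}$ the range contains a closed ball $K$ with $0\notin K$. By (S1)
only finitely many of the compact sets $\mR(W_j)$ meet $K$, and by
\eqref{cluster} they cover its interior. One of them must therefore have an
interior point. Hence $\N_0(\oB_t(x)\subset\mR)>0$ for some rational $x$ and $t$
with $0<t<|x|$. By (S1) there are $a>1$ and $b\in(0,\infty)$ such that
\[
\N_y(\oB_1\subset\mR)=b\qquad\text{for all }y\in\partial B_a .
\]

Let $|z|\ge2a$. Under $\N_z$ and given $\cE_a$, the number of atoms of $\Pi_a$
whose range covers $\oB_1$ is Poisson with mean $bY_a(1)$. By (S3) and the lower
bound in Lemma~\ref{barrier},
\[
\N_z(\oB_1\subset\mR)\ge\N_z\bigl(1-e^{-bY_a(1)}\bigr)\ge V(z)-C|z|^{-p}.
\]
On the other hand, $u_{\oB_1}(z)\le V(z)+C|z|^{-p}$ by
Corollary~\ref{onepoint}. Subtracting and scaling, we obtain for
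$|z-x|\ge2a\veps$,
\begin{equation}\label{partial}
\N_z\bigl(\mR\text{ meets }\oB_\veps(x)\text{ but does not contain it}\bigr)
\le C\veps^\kappa|z-x|^{-p}.
\end{equation}

If $\pmR$ meets the open ball $B_\veps(x)$, then $\mR$ meets this ball and does
not contain it. Under $\P_{X_0}$ the same is then true of some $\mR(W_j)$, by
\eqref{cluster}. So for both choices of $\bQ$, \eqref{partial} gives
\[
\bQ(\pmR\cap B_\veps(x)\ne\emptyset)\le C X_0(1)\,\veps^\kappa\dist(x,S)^{-p}
\qquad\text{if }\dist(x,S)\ge2a\veps .
\]
Cover a compact set $K\subset S^c$ by $O(\veps^{-d})$ open balls of radius
$\veps$ centred in $K$, and let $n_\veps$ be the number of them that meet
$\pmR$. Then $\bQ(n_\veps)=O(\veps^{-d_f})$. For $\beta>d_f$, Fatou's lemma
gives $\liminf_{k}k^{-\beta}n_{1/k}=0$ a.e., and so $\dim(K\cap\pmR)\le\beta$.
Since $S^c$ is a countable union of compact sets, the proof is complete. \qed

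\section{The Lower Bound on the Dimension with Positive Measure}
\label{sec:positive}

The two-point bound below loses an arbitrarily small power of $|x-y|$. The loss
does not affect the dimension, and it allows us to use a pure power as barrier.

\begin{lemma}\label{twopoint}
Let $\kappa<\gamma<p$ and $q=p+\kappa-\gamma$. There is $C=C(d,\gamma)$ such
that, whenever $x\ne y$ and $\min(|z-x|,|z-y|)\ge2\veps$,
\[
\N_z(A_x^\veps\cap A_y^\veps)\le
C\veps^{2\kappa}|x-y|^{-\gamma}\bigl(|z-x|^{-q}+|z-y|^{-q}\bigr).
\]
\end{lemma}

\begin{proof}
Let $m(z)\le m'(z)$ be the two distances $|z-x|$ and $|z-y|$ in increasing
order, and let $D=\{m>2\veps\}$. Put $u=u_{\{x,y\}}$ and
\[
h_1(z)=\N_z(A_x,\ y\notin\mR),\qquad h_2(z)=\N_z(A_y,\ x\notin\mR),\qquad
h(z)=\N_z(A_x\cap A_y).
\]
By inclusion--exclusion on the event $\{x,y\notin\mR\}$, the functions
\[
u+h_1,\qquad u+h_2,\qquad u+h_1+h_2-h
\]
are the hitting measures of $\oB_\veps(x)\cup\{y\}$, of
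$\{x\}\cup\oB_\veps(y)$ and of $\oB_\veps(x)\cup\oB_\veps(y)$, respectively.
By (S2) they solve the same equation as $u$ near $\overline D$. Therefore
\begin{align}
\Delta h&=(u+h_1)^2+(u+h_2)^2-u^2-(u+h_1+h_2-h)^2\notag\\
&=h\,(2u+2h_1+2h_2-h)-2h_1h_2\ \ge\ 2uh-2h_1h_2,\label{hineq}
\end{align}
where we used $0\le h\le\min(h_1,h_2)$.

Write $\omega=\veps^{2\kappa}|x-y|^{-\gamma}$. Since $m'\ge m$ and
$m'\ge|x-y|/2$, we have $(m')^{-p}\le2^\gamma|x-y|^{-\gamma}m^{\gamma-p}$. Note
that $\gamma-2p=-q-2$ and $\gamma-p=\kappa-q$. Corollary~\ref{onepoint} now
gives
\begin{align}
h_1h_2&\le C\veps^{2\kappa}m^{-p}(m')^{-p}\le C\omega\,m^{-q-2}
&&\text{on }D,\label{source}\\
h&\le C\veps^{\kappa}(m')^{-p}\le C\omega\,m^{-q}
&&\text{on }\partial D,\text{ where }m=2\veps.\label{bdry}
\end{align}

Let $H(z)=|z-x|^{-q}+|z-y|^{-q}$. As $0<q<p$, \eqref{pdef} shows that
$c_1:=2\lambda-q(q+2-d)$ is positive. Since $u(z)\ge\max(V(z-x),V(z-y))$,
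\eqref{power} gives
\begin{equation}\label{Hsuper}
\Delta H\le2uH-c_1m^{-q-2}\qquad\text{on }D.
\end{equation}
Set $\phi=h-C_1\omega H$. If $C_1=C_1(d,\gamma)$ is large enough, then
$\phi\le0$ on $\partial D$ by \eqref{bdry}, and $\Delta\phi\ge2u\phi$ on $D$ by
\eqref{hineq}, \eqref{source} and \eqref{Hsuper}. Also $u>0$, and $\phi$
vanishes at infinity. The maximum principle gives $\phi\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
Fix $\beta\in(\alpha,d_f)$. Since $\beta+\kappa<d$, we can choose
$\gamma\in(\kappa,p)$ with $\beta+\gamma<d$. For
$\veps\le\veps_0:=\dist(0,K)/2$ define a random measure and its energy by
\[
\nu_\veps(dx)=\veps^{-\kappa}\,1_K(x)\,1_{A_x^\veps}\,dx,\qquad
J_\veps=\iint|x-y|^{-\beta}\,\nu_\veps(dx)\,\nu_\veps(dy).
\]
Corollary~\ref{onepoint} and Lemma~\ref{twopoint} give, uniformly in $\veps$,
\[
\N_0(\nu_\veps(1))\ge c,\qquad
\N_0(J_\veps)\le C\iint_{K\times K}|x-y|^{-\beta-\gamma}\,dx\,dy<\infty .
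\]
Let $Z_\veps=\nu_\veps(1)^2/J_\veps$, with $Z_\veps=0$ if $\nu_\veps=0$. By the
Cauchy--Schwarz inequality, $\N_0(\nu_\veps(1))^2\le\N_0(Z_\veps)\N_0(J_\veps)$,
so $\N_0(Z_\veps)$ is bounded away from zero. Moreover
\[
Z_\veps\le(\diam K)^\beta\,1(\dist(K,\mR)\le\veps_0),
\]
and the right side is $\N_0$-integrable by (S1). By the reverse Fatou lemma, the
event $\{\limsup_kZ_{1/k}>0\}$ has positive measure.

On this event, along a sequence $\veps\downarrow0$, the probability measures
$\nu_\veps/\nu_\veps(1)$ on $K$ have bounded energies $1/Z_\veps$ and converge
weakly. The limit has finite $\beta$-energy, by lower semicontinuity. It is
carried by $K\cap\pmR$, because $A_x^\veps$ implies $\dist(x,\pmR)\le\veps$. A
set carrying a probability measure of finite $\beta$-energy has dimension at
least $\beta$ \cite[Theorem~4.27]{MoP10}, and so $\dim(K\cap\pmR)>\alpha$.
\end{proof}

\section{Proof of Proposition~\ref{sure}}\label{sec:sure}

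We may assume that $x=0$. Put $\rho=\dist(0,\mR)$, and note that
$\bQ(\rho\le r)<\infty$ by (S1). Fix $\alpha\in(0,d_f)$, and call a closed set
$F$ \emph{thin} if $\dim(B_r\cap\partial F)\le\alpha$. It suffices to prove
\begin{equation}\label{goal}
\bQ(\mR\text{ is thin},\ 0<\rho<r)=0,
\end{equation}
and then to let $\alpha$ increase to $d_f$ along a sequence.

\medskip\noindent
{\bf Step 1: dimension cannot concentrate at a point.} For $\eta>0$ let
$\cC_\eta$ be the event that $\mR$ is not thin, but
$\dim((B_r\cap\pmR)\setminus K)\le\alpha$ for some closed ball $K$ with radius
$\eta$ and rational centre. We claim that
\begin{equation}\label{conc}
\bQ(\cC_\eta)\to0\qquad\text{as }\eta\downarrow0 .
\end{equation}
Suppose that $E=B_r\cap\pmR$ has dimension greater than $\alpha$. Call a point
\emph{heavy} if $E$ has dimension greater than $\alpha$ in each of its
neighbourhoods. The points that are not heavy are covered by countably many open
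sets in which $E$ has dimension at most $\alpha$. So there are at least two heavy
points. A ball $K$ as above must contain both, which is impossible for small
$\eta$. Thus $\cC_\eta$ decreases to $\emptyset$. Since
$\cC_\eta\subset\{\rho\le r\}$, \eqref{conc} follows.

\medskip\noindent
{\bf Step 2: inserting an excursion.} Let $e$ be a unit vector. By
Proposition~\ref{positive} and the compactness of $\mR$ under $\N_0$, there is
an integer $M$ such that
\[
c_2:=\N_0\bigl(\dim(\oB_{1/2}(3e)\cap\pmR)>\alpha,\ \diam\mR\le M\bigr)>0 .
\]
Let $\delta=r/n$ for an integer $n\ge3$. In what follows $s$ ranges over
$\{3\delta,4\delta,\dots,n\delta\}$. Define
\begin{align*}
\Gamma_s&=\{\text{excursions }w:\ \dim(B_{s-2\delta}\cap\partial\mR(w))>\alpha,\
\diam\mR(w)\le M\delta\},\\
\cT_s&=\{\text{thin closed sets }F:\ s-2\delta\le\dist(0,F)<s-\delta\}.
\end{align*}
If $|y|=s$, the closed ball with centre $y-3\delta y/s$ and radius $\delta/2$
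lies in $B_{s-2\delta}$. Hence $\N_y(\Gamma_s)\ge c_2\delta^{-2}$ by (S1). Let
$N_s$ be the number of atoms $w$ of $\Pi_s$ such that $w\in\Gamma_s$ and
$\mR^{-w}\in\cT_s$. By \eqref{mecke},
\begin{equation}\label{insert}
\bQ(N_s)=\bQ\bigl(\N_{Y_s}(\Gamma_s);\ \mR\in\cT_s\bigr)
\ge c_2\delta^{-2}\,\bQ\bigl(Y_s(1);\ \mR\in\cT_s\bigr).
\end{equation}

Suppose that $w$ is counted by $N_s$, and recall that
$\mR=\mR^{-w}\cup\mR(w)$. We make three observations.
\begin{enumerate}
\item[(i)] The set $\mR^{-w}$ misses $B_{s-2\delta}$, so no other atom of
$\Pi_s$ belongs to $\Gamma_s$. Thus $N_s=1$.
\item[(ii)] On the open set $B_{s-2\delta}$, $\mR$ agrees with $\mR(w)$, so
$\mR$ is not thin. On the open set $\mR(w)^c$, $\mR$ agrees with the thin set
$\mR^{-w}$. As $\diam\mR(w)\le M\delta$, the event $\cC_{2M\delta}$ occurs.
\item[(iii)] We have $\rho=\dist(0,\mR(w))<s$, and $\mR(w)$ meets
$\partial B_s$. Hence $\rho<s\le\rho+M\delta$, which holds for at most $M$
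values of $s$.
\end{enumerate}
Together these give $\sum_sN_s\le M\,1_{\cC_{2M\delta}}$. By \eqref{insert} and
Markov's inequality, for every $\theta>0$,
\begin{equation}\label{large}
\sum_s\bQ\bigl(\mR\in\cT_s,\ Y_s(1)>\theta\delta^2\bigr)
\le\frac{M}{c_2\theta}\,\bQ(\cC_{2M\delta}).
\end{equation}

\medskip\noindent
{\bf Step 3: small exit measures.} Given $\cE_s$, the number of atoms of $\Pi_s$
whose range meets $B_{s-\delta}$ is Poisson. By (S1) its mean is at most
$c_0\delta^{-2}Y_s(1)$, and by \eqref{split} it is non-zero exactly when
$\rho<s-\delta$. A Poisson variable of mean $\mu$ is $e^\mu-1$ times as likely
to be non-zero as to be zero. Recalling that $Y_s\ne0$ forces $\rho\le s$, we
get
\begin{align*}
\bQ\bigl(\rho<s-\delta,\ Y_s(1)\le\theta\delta^2\bigr)
&\le(e^{c_0\theta}-1)\,\bQ(\rho\ge s-\delta,\ Y_s\ne0)\\
&\le(e^{c_0\theta}-1)\,\bQ(s-\delta\le\rho\le s).
\end{align*}
Since $\mR\in\cT_s$ implies $\rho<s-\delta$, summing over $s$ gives
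\begin{equation}\label{small}
\sum_s\bQ\bigl(\mR\in\cT_s,\ Y_s(1)\le\theta\delta^2\bigr)
\le2(e^{c_0\theta}-1)\,\bQ(\rho\le r).
\end{equation}

Adding \eqref{large} and \eqref{small}, we arrive at
\[
\bQ(\mR\text{ is thin},\ \delta\le\rho<r-\delta)
\le\frac{M}{c_2\theta}\,\bQ(\cC_{2M\delta})+2(e^{c_0\theta}-1)\,\bQ(\rho\le r).
\]
Let $n\to\infty$ and use \eqref{conc}, then let $\theta\downarrow0$. This proves
\eqref{goal}. \qed

\appendix
\section{Appendix: Measurability}

Give the closed subsets $F$ of $\R^d$ the $\sigma$-field generated by the sets
$\{F:F\cap B\ne\emptyset\}$, where $B$ is an open ball. The support of a random
measure is measurable for this $\sigma$-field. Since balls are connected,
$\partial F$ meets $B$ if and only if $F$ meets $B$ and misses some rational
point of $B$. So $F\mapsto\partial F$ is measurable, and
$\{F:K\cap\partial F=\emptyset\}$ is measurable for every compact $K$.

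For such $K$ and $\alpha\ge0$, we have $\dim(K\cap\partial F)\le\alpha$ if and
only if, for all rational $\beta>\alpha$ and $\eta>0$, there are finitely many
rational open balls $B^i$ with $\sum_i(\diam B^i)^\beta<\eta$ and
$(K\setminus\bigcup_iB^i)\cap\partial F=\emptyset$. This condition is
measurable. Open sets are countable unions of compact sets, so all the events
defined above in terms of dimension are measurable.

\end{document}
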